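\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Wild kernels of global fields via a twisted Kummer sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19F27, 11R34, 11R70}
\keywords{Wild kernel, divisible elements, Brauer group, Kummer sequence}

\begin{abstract}
We give a short proof of Banaszak's theorem that the wild kernels in the K-groups
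of a global field $F$ are the groups of divisible elements. We write
$\mu_m^{\otimes i}$ as the kernel of an explicit surjective endomorphism of an
induced multiplicative group. Hilbert's Theorem 90 then embeds
$H^2(F,\mu_m^{\otimes i})$ in a Brauer group, where the Hasse principle is
classical. This replaces the duality and codescent arguments of earlier proofs.
We also show, without using the Quillen--Lichtenbaum conjecture, that the
conjecture for $F$ is equivalent to the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $F$ and a prime $l$ invertible in $F$. Our standing assumption
is that the group $G(F(\mu_{l^\infty})/F)$ is procyclic. It holds if $l$ is odd,
if $\mu_4\subset F$, or if $\chr F>0$. The purpose of this paper is to compare, by
an elementary method, the group $\dv K_n(F)$ of divisible elements with the wild kernels
\begin{align*}
K_n^w(\OO_F)_l&:=\ker\Bigl(K_n(F)_l\rightarrow\prod_v K_n^{et}(F_v)_l\Bigr),\\
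WK_n(F)&:=\ker\Bigl(K_n(F)\rightarrow\prod_v K_n(F_v)\Bigr).
\end{align*}
Both products run over all places of $F$.
\medskip

For $K_2$ the comparison goes back to Tate (see \cite{B}). For number fields and
odd $l$, Schneider \cite{Sch} described the divisible elements in Galois cohomology,
and Banaszak \cite{Ba1} and Nguyen Quang Do \cite{Ng} introduced the higher wild
kernels. The prime $2$ was treated by {\O}stv{\ae}r \cite{Os}, Weibel \cite{We1}
and Hutchinson \cite{Hu}. The result for all global fields and all degrees is due to
Banaszak \cite[Theorem 1.9]{Ba2}. We prove it in the following form.

\begin{theorem}\label{main}
Let $n>1$.
\begin{enumerate}
\item $K_n^w(\OO_F)_l=\dv K_n(F)_l$.
\item If $K_n(F_v)_l\rightarrow K_n^{et}(F_v)_l$ is injective for every place
$v\mid l$, then $WK_n(F)_l=\dv K_n(F)_l$.
\item The groups $WK_n(F)$ and $\dv K_n(F)$ are torsion. They are equal if the
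standing assumption and the hypothesis of {\rm (2)} hold for every $l\neq\chr F$.
\end{enumerate}
For $n=0,1$ we have $WK_n(F)=\dv K_n(F)=0$.
\end{theorem}

In \cite{Ba2} it is assumed that $\mu_4\subset F$ when $l=2$. Our assumption is
slightly weaker, and for function fields it makes (3) unconditional.

As in \cite{Ba2}, Theorem \ref{main} uses the Quillen--Lichtenbaum conjecture, now
a consequence of the Rost--Voevodsky theorem. The next result shows that this cannot
be avoided. It contains \cite[Theorem 1.8]{Ba2}, and its proof does not use the conjecture.

\begin{theorem}\label{equiv}
Let $n>1$, and let $\mu_4\subset F$ if $l=2$. Let $C_n$ be the kernel of
$K_n(F)_l\rightarrow K_n^{et}(F)_l$. Then
$$K_n^w(\OO_F)_l=C_n\oplus\dv K_n(F)_l
\qquad\text{and}\qquad \dv K_n(F)_l\cong\dv K_n^{et}(F)_l.$$
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K_n(\OO_F)\otimes\Z_l\rightarrow K_n^{et}(\OO_F[1/l])$ is an isomorphism,
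\item[(b)] $K_n^w(\OO_F)_l=\dv K_n(F)_l$.
\end{enumerate}
Under the hypothesis of Theorem \ref{main}{\rm (2)} they are also equivalent to
\begin{enumerate}
\item[(c)] $WK_n(F)_l=\dv K_n(F)_l$.
\end{enumerate}
\end{theorem}

The arithmetic content of both theorems is a local--global principle for
$H^2(F,\mu_m^{\otimes i})$, where $m$ is a large power of $l$. We know of two earlier
approaches. The first (\cite[Satz 4.5]{Ne}, \cite{Sch}, \cite[\S3]{Ba2}) proves the
principle for $H^1$ by Chebotarev's theorem and carries it to $H^2$ by Poitou--Tate
duality. The second, due to Tate, Keune and Weibel (see \cite{We1} and
\cite[\S3]{Ca}), computes over the field $E=F(\mu_m^{\otimes(i-1)})$ with the full
exact sequence of local invariants, and returns to $F$ by taking coinvariants.
The return requires a codescent theorem in cohomological dimension two and the
vanishing of certain homology groups of $G(E/F)$.

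We use the same field $E$ but never return from it. If $T$ is the module induced from
the multiplicative group over $E$, tensored with $\Z_l$, and $\tau$ is the cyclic shift
of its coordinates, then for a suitable $a\in\Z_l^\times$ the sequence
$$0\rightarrow\mu_m^{\otimes i}\rightarrow T\xrightarrow{\ \tau-a\ }T\rightarrow0$$
is exact. To check this one solves the recursion $u_{r+1}=au_r$. Just as for the
usual Kummer sequence, Hilbert's Theorem 90 gives
$H^2(F,\mu_m^{\otimes i})\subset\Br(E)$. The local--global principle is thus
inherited from the Brauer group, on which both earlier approaches also rest.
No duality theorem, density theorem or codescent theorem is invoked. The proof of
Theorem \ref{main}(1) also needs no rings of integers, localization sequences or
finite generation of K-groups.

The method has relatives outside K-theory. Isogenies of Weil restrictions were used
by Kida \cite{Ki} to obtain Kummer theory without roots of unity. Proving a Hasse
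principle by means of induced tori is a familiar device; see for example
\cite[\S2]{Ja}. Descent along cyclotomic extensions was studied with spectral sequences
by Kahn \cite{K}. What we contribute is the shorter argument, and we claim no novelty
for the cohomological statements themselves.
\medskip

Section 2 fixes notation and states the results needed for Theorem \ref{main}(1).
Section 3 constructs the sequence above, and Section 4 deduces Theorem \ref{main}(1).
Section 5 treats $WK_n(F)$ and proves Theorem \ref{equiv}.

\section{Notation and basic facts}

\subsection{Notation}
\begin{enumerate}
\item $\OO_F$ is the integral closure in $F$ of $\Z$, or of $\F_p[t]$ if $\chr F=p>0$.
\item $F_v$ is the completion of $F$ at a place $v$. For nonarchimedean $v$, its
valuation ring is $\OO_v$ and its residue field is $k_v$. We write $v\mid l$ if $\chr k_v=l$.
\item $F_s$ is a separable closure of $F$, and $G_F:=G(F_s/F)$.
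\item $\chi:G_F\rightarrow\Z_l^\times$ is the cyclotomic character. Its image is
infinite, and it is procyclic by assumption.
\item $m$ always denotes a power of $l$ greater than $2$.
\item $K_n^{et}$ is the $l$-adic \'etale K-theory of \cite{DF}, and
$\rho:K_n\rightarrow K_n^{et}$ is the natural map. Cohomology with coefficients in
$\Z_l(i)$ or $\Q_l(i)$ is continuous cohomology.
\item For an abelian group $A$, we write $A[m]$ for the $m$-torsion and $A_l$ for the
$l$-primary torsion, and we put $\dv A:=\bigcap_{N\geq1}NA$.
\end{enumerate}
Note that $(\dv A)_l=\dv(A_l)=A_l\cap\bigcap_m mA$. We denote this group by $\dv A_l$.

\subsection{Results that we use}
If $l=2$, then $\chi(G_F)\cong\Z_2$ has no element of order two, so $F$ has no real
place. Hence, for every $l$, we have $\cd_l F\leq2$ and $\cd_l F_v\leq 2$, with
$\cd_l F_v=0$ for archimedean $v$.
\medskip

\noindent\emph{Brauer groups.} For every global field $E$ the map
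\begin{equation}\label{brauer}
\Br(E)\rightarrow\prod_w\Br(E_w)
\end{equation}
is injective. This is the Albert--Brauer--Hasse--Noether theorem \cite[(8.1.17)]{NSW}.
\medskip

\noindent\emph{\'Etale K-groups.} Let $L$ be $F$ or a nonarchimedean completion of $F$.
For $i\geq2$, the spectral sequence of \cite[Proposition 5.1]{DF} gives isomorphisms,
natural in $L$:
\begin{equation}\label{Ket}
K_{2i-2}^{et}(L)\cong H^2(L,\Z_l(i)),\qquad K_{2i-1}^{et}(L)\cong H^1(L,\Z_l(i)).
\end{equation}
For nonarchimedean $v$ the groups $H^q(F_v,\mu_m^{\otimes i})$ are finite
\cite[(7.1.8)]{NSW}. So $H^q(F_v,\Z_l(i))$ is their inverse limit \cite[\S2]{Ta},
and it is a pro-$l$ group. For archimedean $v$ the group $K_n^{et}(F_v)$ is $0$ or
$\Z_l$. Therefore
\begin{equation}\label{nodiv}
\dv K_n^{et}(F_v)_l=0\qquad\text{for all $v$ and all $n>1$.}
\end{equation}

\noindent\emph{The Quillen--Lichtenbaum conjecture.} For $L$ as above and $n>1$, the
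map $K_n(L,\Z/m)\rightarrow K_n^{et}(L,\Z/m)$ is bijective. This follows from
\cite{V1} and \cite{V2}; see \cite{RO} or \cite[Theorems 1.2 and 1.3]{CM}. Since
$K_n(L)/m$ embeds in $K_n(L,\Z/m)$, we see that
\begin{equation}\label{QL}
\rho:K_n(L)/m\rightarrow K_n^{et}(L)/m\quad\text{is injective.}
\end{equation}

\section{Galois cohomology and the Brauer group}

\subsection{A twisted Kummer sequence}
Fix $i\geq2$ and put $\psi:=\chi^{i-1}$. Let $a\in\Z_l^\times$ be a topological
generator of $\psi(G_F)$. This group is infinite, so $a$ is not a root of unity.
Given $k\geq2$, let $d$ be the order of $a$ modulo $l^k$, and let $m\geq l^k$ be the
exact power of $l$ dividing $a^d-1$. Then $a$ also has order $d$ modulo $m$. Hence the congruence
$$\psi(g)\equiv a^{c(g)}\pmod m$$
defines a continuous surjective homomorphism $c:G_F\rightarrow\Z/d$. Let $E$ be the
fixed field of its kernel. We identify $\mu_m^{\otimes i}$ with the group $\mu_m$ on
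which $g$ acts as $\psi(g)\,g$. Over $E$ this is the usual action on $\mu_m$.

Let $U:=F_s^\times\otimes_\Z\Z_l$, a discrete $G_F$-module which we write additively.
Since $\Z_l$ is flat over $\Z$, the Kummer sequence and Hilbert's Theorem 90 give
\begin{equation}\label{U}
mU=U,\qquad U[m]=\mu_m,\qquad H^1(E,U)=H^1(E,F_s^\times)\otimes\Z_l=0.
\end{equation}
Let $T$ be the group of sequences $u=(u_r)_{r\in\Z}$ in $U$ with $u_{r+d}=u_r$ for all $r$.
Define an action of $G_F$ on $T$, and a shift $\tau$ commuting with it, by
$$(gu)_r:=g(u_{r+c(g)}),\qquad(\tau u)_r:=u_{r+1}.$$

\begin{lemma}\label{kummer}
Put $\iota(\zeta):=(a^r\zeta)_{r\in\Z}$. Then
$$0\rightarrow\mu_m^{\otimes i}\xrightarrow{\ \iota\ }T\xrightarrow{\ \tau-a\ }T\rightarrow0$$
is an exact sequence of $G_F$-modules.
\end{lemma}

\begin{proof}
In the ring $\Z_l[\tau]$ the element $\tau-a$ divides $\tau^d-a^d=1-a^d$, which is
$m$ times a unit. As $mT=T$, the map $\tau-a$ is onto. Its kernel consists of those
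sequences $(a^ru_0)_r$ which have period $d$. This condition says that
$(a^d-1)u_0=0$, that is, $u_0\in\mu_m$. Finally, $\iota$ is equivariant because
$(g\,\iota(\zeta))_r=g(a^{r+c(g)}\zeta)=a^r\psi(g)\,g(\zeta)$.
\end{proof}

\begin{proposition}\label{res}
The restriction map
$$H^2(F,\mu_m^{\otimes i})\rightarrow H^2(E,\mu_m)=\Br(E)[m]$$
is injective.
\end{proposition}

\begin{proof}
The map sending $u$ to the function $g\mapsto(gu)_0=g(u_{c(g)})$ identifies $T$ with
the $G_F$-module coinduced from the $G_E$-module $U$. By Shapiro's lemma, restriction
to $E$ followed by $u\mapsto u_0$ is an isomorphism $H^q(F,T)\cong H^q(E,U)$. Thus
$H^1(F,T)=0$ by (\ref{U}), and Lemma \ref{kummer} shows that
$$H^2(F,\mu_m^{\otimes i})\xrightarrow{\ \iota\ }H^2(F,T)\cong H^2(E,U)$$
is injective. Since $\iota(\zeta)_0=\zeta$, this map factors through the restriction map.
\end{proof}

So far $F$ could have been any field of characteristic different from $l$ for which
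$\chi(G_F)$ is infinite and procyclic.

\subsection{The local--global principle}

\begin{corollary}\label{hasse}
Let $i\geq2$. There are arbitrarily large powers $m$ of $l$ for which the map
$$H^2(F,\mu_m^{\otimes i})\rightarrow
\prod_{v\ \mathrm{nonarchimedean}}H^2(F_v,\mu_m^{\otimes i})$$
is injective.
\end{corollary}

\begin{proof}
Take $m$ and $E$ as above. A class in the kernel restricts to an element of
$\Br(E)[m]$ which vanishes at every nonarchimedean place of $E$. At an archimedean
place $w$ we have $\Br(E_w)[m]=0$, since $l$ is odd or $w$ is complex. Now apply the
injectivity of (\ref{brauer}) and Proposition \ref{res}.
\end{proof}

\section{Divisible elements in \'etale and algebraic K-groups}

\begin{proposition}\label{etale}
For every $n>1$:
$$\dv K_n^{et}(F)_l=\ker\Bigl(K_n^{et}(F)_l\rightarrow\prod_vK_n^{et}(F_v)_l\Bigr).$$
\end{proposition}

\begin{proof}
Divisible elements lie in the kernel by (\ref{nodiv}). Conversely, let $y$ lie in the
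kernel. We use the identifications (\ref{Ket}).

Let $n=2i-2$, and let $m$ be as in Corollary \ref{hasse}. The image of $y$ in
$H^2(F,\mu_m^{\otimes i})$ is locally trivial, hence zero. By the exact sequence
$$H^2(F,\Z_l(i))\xrightarrow{\ m\ }H^2(F,\Z_l(i))\rightarrow H^2(F,\mu_m^{\otimes i}),$$
the element $y$ is a multiple of $m$. Since $m$ is arbitrarily large, $y$ is divisible.

Let $n=2i-1$, and fix a nonarchimedean place $v$. For $L=F$ and $L=F_v$ the cyclotomic
character has infinite image, so $H^0(L,\Q_l(i))=0$. The boundary map therefore
identifies $H^0(L,\Q_l/\Z_l(i))$ with $H^1(L,\Z_l(i))_l$. Restriction from $F$ to
$F_v$ is injective on $H^0$, so $y=0$.
\end{proof}

By the naturality of $\rho$, Proposition \ref{etale} gives
\begin{equation}\label{preimage}
K_n^w(\OO_F)_l=\{x\in K_n(F)_l:\ \rho(x)\in\dv K_n^{et}(F)_l\}.
\end{equation}
We have not yet used the Quillen--Lichtenbaum conjecture.

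\begin{proof}[Proof of Theorem \ref{main}{\rm (1)}]
By (\ref{QL}), an element $x\in K_n(F)_l$ is divisible if and only if $\rho(x)$ is.
Now apply (\ref{preimage}).
\end{proof}

\section{The two wild kernels and the Quillen--Lichtenbaum conjecture}

The remaining assertions follow from Section 4 by standard arguments, which we
include for completeness; compare \cite[\S5]{Ba2}.

\subsection{The wild kernel $WK_n(F)$}

\begin{lemma}\label{tame}
Let $n>1$ and let $v\nmid l$ be nonarchimedean. Then $\rho$ is injective on $K_n(F_v)_l$.
\end{lemma}

\begin{proof}
Rigidity \cite{Su} states that $K_*(\OO_v,\Z/m)\cong K_*(k_v,\Z/m)$. The localization
sequence therefore gives an exact sequence
$$K_{n+1}(k_v,\Q_l/\Z_l)\rightarrow K_{n+1}(F_v,\Q_l/\Z_l)\rightarrow K_n(k_v,\Q_l/\Z_l).$$
The outer terms are the finite groups $K_n(k_v)_l$ and $K_{n-1}(k_v)_l$. So the middle
term is finite, and so is its quotient $K_n(F_v)_l$. By (\ref{QL}) for $L=F_v$, every
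element of this quotient killed by $\rho$ is divisible, hence zero.
\end{proof}

\begin{remark}\label{old}
The case of (\ref{QL}) used here is independent of the Rost--Voevodsky theorem. With
coefficients $\Z/m$ and in positive degrees, $\rho$ is bijective for $k_v$ by
\cite[Corollary 8.6]{DF}, and hence for $\OO_v$ by rigidity. The five lemma, applied
to the localization sequences, shows that it is bijective for $F_v$ in degrees $n>1$.
\end{remark}

\begin{lemma}\label{arch}
Suppose that $x\in K_n(F)$ vanishes in $K_n(F_v)$ for some $v$. Then $x$ is torsion.
If $x\in K_n(F)_l$, then $x$ also vanishes at every archimedean place.
\end{lemma}

\begin{proof}
K-theory commutes with filtered colimits, so $x$ vanishes over a finitely generated
$F$-subalgebra of $F_v$. Dividing by a maximal ideal, we get a finite extension $F'/F$
over which $x$ vanishes. The transfer gives $[F':F]\,x=0$. Every embedding
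$F\rightarrow\C$ extends to $F'$, so it sends $x$ to $0\in K_n(\C)$. If $F$ has a real
place, then $l$ is odd, and the transfer shows that $K_n(\R)_l\rightarrow K_n(\C)$ is injective.
\end{proof}

The inclusion $WK_n(F)_l\subset K_n^w(\OO_F)_l$ is clear. Under the hypothesis of
Theorem \ref{main}(2), an element of $K_n^w(\OO_F)_l$ vanishes in $K_n(F_v)$ for
$v\mid l$. It vanishes at the other places by Lemmas \ref{tame} and \ref{arch}. So
this hypothesis implies
\begin{equation}\label{same}
WK_n(F)_l=K_n^w(\OO_F)_l.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part (2) follows from part (1) and (\ref{same}).

For (3) we use the theorems of Quillen, Borel and Harder \cite[Chapters IV and VI]{We2}:
the group $K_n(\OO_F)$ is finitely generated, and it is finite for even $n>0$.
Consider the exact sequence
$$K_n(\OO_F)\rightarrow K_n(F)\rightarrow\bigoplus_vK_{n-1}(k_v),$$
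where $v$ runs over the maximal ideals of $\OO_F$. For even $n>1$ it shows that
$K_n(F)$ is torsion. For odd $n>1$ the last term is zero, so $K_n(F)$ is finitely
generated and $\dv K_n(F)=0$. Thus $\dv K_n(F)$ is torsion, and so is $WK_n(F)$ by
Lemma \ref{arch}. If $\chr F=p>0$, then $K_n(F)$ has no $p$-torsion \cite{GL}. Hence
(3) follows by applying (2) to each $l\neq\chr F$.

Finally, $K_0(F)=\Z$ and $K_1(F)=F^\times$ embed in their local counterparts. Neither
has a nontrivial divisible element, since $F^\times$ is the product of the finitely
generated group $\OO_F^\times$ and a free abelian group.
\end{proof}

\subsection{Equivalence with the Quillen--Lichtenbaum conjecture}
Let $n>1$, and let $\mu_4\subset F$ if $l=2$. In place of (\ref{QL}) for $L=F$ we use
three older results of Soul\'e and Dwyer--Friedlander.
\begin{enumerate}
\item[(i)] The map $K_{n+1}(F,\Z/m)\rightarrow K_{n+1}^{et}(F,\Z/m)$ is onto
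\cite[Theorem 8.5]{DF}. By the Bockstein sequences, so is
$\rho:K_n(F)[m]\rightarrow K_n^{et}(F)[m]$.
\item[(ii)] The map $K_n(\OO_F)\otimes\Z_l\rightarrow K_n^{et}(\OO_F[1/l])$ is onto
\cite[Theorems 8.7 and 8.9]{DF} and has finite kernel. Indeed, its source is finite
unless $n$ is odd and $\chr F=0$, and in that case the two ranks agree \cite{So3}.
\item[(iii)] The localization sequences give a commutative diagram with exact rows
$$\xymatrix@C=1.4em{
0\ar[r]&K_n(\OO_F)_l\ar[r]\ar[d]&K_n(F)_l\ar[r]\ar[d]&
\bigoplus_{v\nmid l}K_{n-1}(k_v)_l\ar[d]^{\cong}\\
0\ar[r]&K_n^{et}(\OO_F[1/l])_l\ar[r]&K_n^{et}(F)_l\ar[r]&
\bigoplus_{v\nmid l}K_{n-1}^{et}(k_v)_l}$$
(\cite{So1}, \cite{So2}, \cite[Corollary 8.6]{DF}; cf.\ \cite[Proposition 1]{Ca}).
\end{enumerate}
The idea of using (i) to split off the kernel of $\rho$ is taken from \cite{Ba1} and \cite{Ca}.

\begin{proof}[Proof of Theorem \ref{equiv}]
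Put $A:=K_n(F)_l$ and $B:=K_n^{et}(F)_l$. By (i) the map $\rho:A\rightarrow B$ is
onto. By (ii) and (iii) its kernel $C_n$ is isomorphic to the kernel of the map in
(a). So $C_n$ is finite, and it is zero if and only if (a) holds.

Choose $m$ with $mC_n=0$. We claim that $C_n\cap mA=0$. If $y\in A$ and $my\in C_n$,
then $\rho(y)\in B[m]$. By (i) we have $\rho(y)=\rho(y')$ for some $y'\in A[m]$. Hence
$my=m(y-y')\in mC_n=0$, as claimed.

By (\ref{preimage}) we have $K_n^w(\OO_F)_l=\rho^{-1}(\dv B)$, and this group contains
$C_n\oplus\dv A$. Conversely, let $\rho(x)\in\dv B$. Since $\rho$ is onto, for each
$j\geq0$ there is $z_j\in C_n$ with $x-z_j\in l^jmA$. Then $z_j-z_0\in C_n\cap mA=0$,
so $x-z_0\in\dv A$. This proves that
$$K_n^w(\OO_F)_l=C_n\oplus\dv A.$$
Applying $\rho$ gives $\dv A\cong\dv B$. The decomposition also shows that (b) holds
if and only if $C_n=0$, so (a) and (b) are equivalent. Their equivalence with (c)
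follows from (\ref{same}), which by Remark \ref{old} does not depend on the conjecture for $F$.
\end{proof}

\end{document}
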